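\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wO}{\widetilde{O}}
\newcommand{\BGF}{\mathrm{BGF}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
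\newtheorem{definition}[thm]{Definition}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Gaussian fields in noisy quantum chaotic dynamics: a short proof]
{A short proof of the emergence of Gaussian fields in noisy quantum chaotic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ingremeau and Vogel showed that a Lagrangian state on a compact negatively curved
manifold, evolved for a time $1\ll t_h\ll|\log h|$ by a weakly and randomly perturbed
semiclassical Laplacian, converges locally to Berry's Gaussian field. We give a short
self-contained proof of their two theorems, for random potentials and for random
pseudo-differential operators. The proof takes place on the manifold itself, obtains
independent phases by conditioning, and derives concentration from H\"older's
inequality. It also dispenses with several of the original hypotheses, and improves the
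$O(h^\infty)$ bound on the exceptional probability to a stretched exponential one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{Background.}
Berry \cite{Be} predicted that a high-frequency wave in a classically chaotic system,
observed at the scale of its wavelength, looks like a Gaussian superposition of plane
waves. The prediction was given a precise meaning in \cite{ABLM,In}: one magnifies the
wave around a uniformly random point, and asks that the resulting random function on
$\R^d$ converge in law. For Laplace eigenfunctions on a compact manifold of negative
curvature, this is the random wave conjecture.

\medskip
\textbf{The setting: propagated Lagrangian states.}
The same question can be put for the Schr\"odinger evolution of an oscillating function
$f_h=a\e^{i\phi/h}$. Schubert \cite{Sc} proved that such states equidistribute in phase
space at large times. Ingremeau and Rivera \cite{IR} obtained a Gaussian local limit for
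generic $\phi$, when $h\to0$ first and $t\to\infty$ afterwards. Ingremeau and Vogel
\cite{IV} treated the joint limit $1\ll t_h\ll|\log h|$, with no genericity assumption on
$\phi$, for the noisy operator
\[
 P=-\tfrac{h^2}{2}\Delta_g+\delta Q_\omega ,
\]
where $\delta$ is small and $Q_\omega$ is random with correlation length $h^\beta$. Their
model has since been used to study sup-norms of eigenfunctions \cite{IV2} and spectral
statistics \cite{Mo}.

To our knowledge, the original proof of the theorems of \cite{IV} is the only one so far.
It is long. It develops the hyperbolic theory of the perturbed flow and builds a global
WKB solution on the universal cover. It then modifies the phases until they are
independent, both at one point and between different points, and ends with a
combinatorial estimate of high moments on a two-scale partition of the manifold.

\medskip
\textbf{The result: a shorter proof.}
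We show that each of these four steps can be avoided.

\emph{Theorem \ref{th:fixed} gives convergence in law, with respect to $\omega$, of the
state magnified at any point outside a set of small volume.}

\emph{Theorem \ref{th:random} shows that, for all $\omega$ outside an event of probability
$\exp(-h^{-\tau})$, the statistics of the state magnified at a random point are close to
those of Berry's field.}

These statements contain Theorems 2.10 and 2.11 of \cite{IV}; see Remark \ref{rem:compare}.
No result of \cite{IV} or \cite{IR} is used. Our inputs are classical, and each is
recalled where it is needed. The main ones are Riccati comparison, mixing of the geodesic
flow, absolute continuity of its stable foliation, local Hamilton--Jacobi theory and the
basic semiclassical calculus. The ideas borrowed from earlier work are listed in
Section \ref{sec:ideas}.

\section{Main results}

\subsection{Lagrangian states}
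Throughout, $(X,g)$ is a closed connected smooth Riemannian manifold of dimension $d\ge2$
with negative sectional curvature. We identify $TX$ with $T^*X$, and write
$\pi:T^*X\to X$ for the projection and $\Phi^t$ for the geodesic flow. We fix an open set
$\cO\subset X$, a real $\phi\in C^\infty(\cO)$ with $|d\phi|=1$, and
$a\in C_c^\infty(\cO)$. Put
\[
 f_h=a\,\e^{i\phi/h},\qquad \rho_y=(y,d_y\phi),\qquad
 \Lambda=\{\rho_y;\ y\in\cO\}\subset S^*X .
\]

\begin{definition}
The phase $\phi$ is \emph{dispersing} if its Hessian $\nabla^2\phi$ is positive definite
on $(\nabla\phi)^\perp$ at each point of $\cO$.
\end{definition}

Let $TS^*X=E^+\oplus E^0\oplus E^-$ be the splitting into unstable, flow and stable
directions. In \cite{IV}, $\Lambda$ is assumed to be \emph{$\eta$-unstable} for a small
$\eta$, meaning that the $E^-$ component of each $w\in T\Lambda$ has norm at most
$\eta|w|$. This is a stronger assumption than ours.

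\begin{lem}\label{lem:eta}
There is $\eta>0$, independent of $\phi$, such that $\phi$ is dispersing whenever
$\Lambda$ is $\eta$-unstable.
\end{lem}

\begin{proof}
Let the curvature lie in $[-k_2^2,-k_1^2]$, with $0<k_1\le k_2$. In horizontal and
vertical components, $T_{\rho_y}\Lambda$ is the graph of $U=\nabla^2\phi(y)$. The space
$E^+\oplus E^0$ is the graph of the Hessian $U^+$ of a Busemann function, which vanishes
on $\nabla\phi$ and satisfies $k_1\le U^+\le k_2$ on $(\nabla\phi)^\perp$
\cite[Chapter IV]{Ba}. The bounded map $(Y,Y')\mapsto Y'-U^+Y$ annihilates
$E^+\oplus E^0$. Applying it to $(Y,UY)$ gives
$\|U-U^+\|\le C\eta(1+k_2+\|U-U^+\|)$, so $\|U-U^+\|<k_1$ if $\eta$ is small.
\end{proof}

\subsection{The noise}
Fix $0<\beta<\frac12$. Let $M=X$ (the \emph{potential case}) or $M=T^*X$ (the
\emph{$\Psi$DO case}). Let $\Gamma$ be a finite set of \emph{sites} and let
$q_j\in C_c^\infty(M;\R)$ for $j\in\Gamma$, all depending on $h$. Set
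$q_\omega=\sum_j\omega_jq_j$. Functions on $X$ are also regarded as functions on $T^*X$.

\begin{hypo}\label{hyp:q}
With constants independent of $h$ and $j$:
\begin{enumerate}[label=\roman*.]
\item $\supp q_j$ has diameter $O(h^\beta)$ and lies in a fixed compact subset of $M$;
\item no point lies in more than $C$ of the supports;
\item $\|q_j\|_{C^k}\le C_kh^{-\beta k}$ for every $k$;
\item $\max|q_j|\ge c>0$;
\item $\sum_j\int_0^Tq_j(\Phi^s\rho)\,ds\ge c_0T$ for all $T>0$ and $\rho\in S^*X$, where
$c_0>0$.
\end{enumerate}
\end{hypo}

The compactness in (i) is implicit in \cite{IV}: there $q_\omega$ is a symbol of order
$-\infty$, which together with (iv) confines the supports.

\begin{hypo}\label{hyp:delta}
For some $\varepsilon_0>0$ and all small $h$, the coupling $\delta=\delta(h)>0$ satisfies
\begin{equation}\label{eq:delta}
 \delta h^{-2\beta}\le h^{\varepsilon_0},\qquad
 \delta^{-1}h^{1-\beta/2}\le h^{\varepsilon_0/2}.
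\end{equation}
\end{hypo}

\begin{hypo}\label{hyp:m}
The $\omega_j$ are independent, and all have the same density $m\in C_c^2(\R)$.
\end{hypo}

In the potential case, $Q_\omega$ is multiplication by $q_\omega$. In the $\Psi$DO case we
use the quantization of \cite{IV}. Take a finite partition of unity $(\vartheta_\nu)$
subordinate to charts, and cut-offs $\vartheta'_\nu$ in the same charts equal to $1$ near
$\supp\vartheta_\nu$. Then
$Q_\omega=\sum_\nu\vartheta_\nu'\Op_h(\vartheta_\nu q_\omega)\vartheta_\nu'$, where in each
chart
\[
 \Op_h(q)u(x)=(2\pi h)^{-d}\iint \e^{i(x-x')\cdot\xi/h}q(x,\xi)u(x')\,dx'\,d\xi .
\]
In both cases $P=-\frac{h^2}2\Delta_g+\delta Q_\omega$.

\subsection{Local weak limits and the Berry Gaussian field}
We give $C^\infty(\R^d)$ the topology of locally uniform convergence of all derivatives.
It is a separable Fr\'echet space, and we fix a translation invariant metric $\mathrm d$
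for it. Let $\sigma$ be the uniform probability measure on a unit sphere. The
\emph{Berry Gaussian field} $\BGF_\lambda$ is the centred complex Gaussian random element
$\mathfrak f$ of $C^\infty(\R^d)$ with
\[
 \E\big[\mathfrak f(z)\overline{\mathfrak f(z')}\big]
 =\lambda\int_{\mathbb S^{d-1}}\e^{i\xi\cdot(z-z')}d\sigma(\xi),
 \qquad \E\big[\mathfrak f(z)\mathfrak f(z')\big]=0 .
\]

Let $\cU\subset X$ be a nonempty open set carrying an orthonormal frame
$V=(V_1,\dots,V_d)$, and let
\begin{equation}\label{eq:time}
 t_h\to+\infty,\qquad t_h=o(|\log h|)\qquad\text{as }h\to0 .
\end{equation}
For $x\in\cU$, the magnified state is
\[
 \psi_x(z)=\big(\e^{-it_hP/h}f_h\big)\Big(\exp_x\big(h\textstyle\sum_lz_lV_l(x)\big)\Big),
 \qquad z\in\R^d .
\]
It depends on $h$ and $\omega$. We write $\E_{\mathrm x}$ for the average over $x\in\cU$
with respect to normalized volume. A limit in law of $\psi_x$ under this average is called
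a \emph{local weak limit}.

\subsection{The main results}
In the next three statements, $\phi$ is dispersing, Hypotheses \ref{hyp:q},
\ref{hyp:delta} and \ref{hyp:m} hold, and $\lambda_a=\|a\|_{L^2}^2/\Vol(X)$.

\begin{thm}\label{th:fixed}
There are sets $X_h^0\subset X$ with $\Vol(X_h^0)\to0$ such that, for all $\cU$, $V$ and
$t_h$ as above and all $F\in C_b(C^\infty(\R^d))$,
\[
 \sup_{x\in\cU\setminus X_h^0}
 \big|\E_\omega[F(\psi_x)]-\E_{\BGF_{\lambda_a}}[F]\big|\longrightarrow0
 \qquad\text{as }h\to0 .
\]
\end{thm}

\begin{thm}\label{th:random}
Let $\cU$, $V$ and $t_h$ be as above. Let $F\in C_b(C^\infty(\R^d))$, $\varepsilon>0$ and
$0<\tau<(d-1)\beta$. For all sufficiently small $h$,
\[
 \prob_\omega\Big[\big|\E_{\mathrm x}[F(\psi_x)]-\E_{\BGF_{\lambda_a}}[F]\big|
 \ge\varepsilon\Big]\le\exp(-h^{-\tau}).
\]
\end{thm}

\begin{corollary}\label{cor:as}
Suppose that $\sum_n\exp(-h_n^{-\tau})<\infty$ for some $0<\tau<(d-1)\beta$, as is the
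case if some positive power of $h_n$ is summable. Then, almost surely, $\BGF_{\lambda_a}$
is the local weak limit of the propagated states along $(h_n)$.
\end{corollary}

\begin{rem}\label{rem:compare}
By Lemma \ref{lem:eta}, these results imply Theorems 2.10 and 2.11 and Corollary 2.13 of
\cite{IV}. That paper also assumes that $\cO$ is simply connected, that $\eta$ is small in
terms of $\|\phi\|_{C^3}$ and of the distortion of $\Lambda$, and, in the potential case,
that $\delta h^{\beta-1}\le h^{\varepsilon_0}$. Its probability bound is $O(h^\infty)$.
For $\delta=h^\alpha$, we allow $0<\beta<\min(\alpha/2,2-2\alpha)$ in both cases. Moy
\cite{Mo} already treats random potentials in this range, in his work on spectral
statistics.
\end{rem}

\subsection{Ideas of the proof and organization of the paper}\label{sec:ideas}
We keep the outline of \cite{IV}. A WKB construction writes $\psi_x$ as a sum of plane
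waves with random phases, one for each geodesic arriving at $x$ from $\Lambda$, and a
central limit theorem applies to this sum. Two further ideas come from \cite{IV}:
discarding the points to which a geodesic returns, and integrating by parts in $\omega$
with the help of the inequality $(m')^2\le Cm$. The simplifications are the following.

\smallskip
\emph{Expanding maps} (Section \ref{sec:classical}). The map $y\mapsto\pi\Phi^t\rho_y$
contracts no tangent vector, so it has inverse branches on balls of a fixed radius. This
property survives the perturbation by Gr\"onwall's lemma. Hence we need neither the
universal cover nor the hyperbolicity of the perturbed flow. The inverse branches also
give a classical proof of the pointwise equidistribution statement that \cite{IV} takes
from \cite[Lemma 3.9]{IR}. Its mixing step is the thickening argument of Margulis
\cite{Ma}; see \cite{Sc} for Lagrangian manifolds.

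\smallskip
\emph{One class of functions} (Section \ref{sec:WKB}). After dilating coordinates by
$h^{-\beta}$, all derivative bounds for the WKB solution reduce to the chain rule. Every
lower order term of $Q_\omega$ is treated as an error and removed by one iteration.

\smallskip
\emph{Conditioning} (Section \ref{sec:indep}). Near a typical $x$, the incoming geodesics
form a star. Each ray of the star meets sites that no other geodesic approaches. Once the
remaining variables are frozen, the phases are exactly independent, however the geodesics
cross elsewhere.

\smallskip
\emph{H\"older's inequality} (Section \ref{sec:proof}). A given $\omega_j$ affects the
plane wave sum only for $x$ in a set of volume at most $h^{(d-1)\beta-o(1)}$. By Finner's
generalized H\"older inequality \cite{Fi}, this alone implies concentration, as in the
tail bound for read-$k$ families of \cite{GLSS}. No independence between different points
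is needed.

\subsection{Notations and conventions}
Constants $c,C>0$ do not depend on $h$, $t$, $\omega$, or the points and sites involved.
They may depend on the number of derivatives taken. Derivatives are computed in fixed
finite atlases, and $h$ is always small. The vector $\omega$ ranges over a cube
$[-C,C]^\Gamma$, where $\supp m\subset(-C,C)$.

When a time $t\ge0$ is under consideration, $\wO(B)$ denotes a quantity bounded by
$C\e^{Ct}B$. For $t\le t_h$, the factor $C\e^{Ct}$ is $h^{-o(1)}$ by \eqref{eq:time}.

Let $K=\supp a$, and let $K_s$ be its closed $s$-neighbourhood. We fix $r>0$ such that
$K_{5r}\subset\cO$ and $5r$ is less than the injectivity radius. For each site $j$ we pick
a point $x_j\in X$ in the projection of $\supp q_j$.

\section{Classical dynamics}\label{sec:classical}

\subsection{Expansion and inverse branches}
For $y\in\cO$ and $Y\in T_yX$, put
\[
 \kappa_t(y)=\pi\Phi^t\rho_y,\qquad v_t=\partial_t\kappa_t(y),\qquad
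 Y_t=d\kappa_t\,Y,\qquad J_t(y)=|\det d_y\kappa_t| ,
\]
the determinant being taken in orthonormal bases. Since $|d\phi|=1$, the integral curves
of $\nabla\phi$ are geodesics. Hence
\begin{equation}\label{eq:group}
 \kappa_t(\kappa_s(y))=\kappa_{t+s}(y)
\end{equation}
as long as the geodesic from $y$ to $\kappa_s(y)$ stays in $\cO$.

\begin{lem}\label{lem:expand}
Let $y\in K_{5r}$ and $0\le s\le t$.
\begin{enumerate}[label=(\alph*)]
\item $d\kappa_t$ maps $v_0$ to $v_t$ and $v_0^\perp$ to $v_t^\perp$. If $Y\perp v_0$, then
$\e^{c(t-s)}|Y_s|\le|Y_t|\le\e^{C(t-s)}|Y_s|$. In particular $J_t\ge\e^{ct}$, and
$|Y|\le|Y_t|\le\e^{Ct}|Y|$ for every $Y$.
\item For every $Y$, $|\nabla_Yv_t|+|d(\log J_t)Y|\le C|Y_t|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_t$ be the symmetric solution of the Riccati equation
\begin{equation}\label{eq:riccati}
 \nabla_tU_t+U_t^2+R(\cdot,v_t)v_t=0,\qquad U_0=\nabla^2\phi(y).
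\end{equation}
Then $U_tv_t=0$, and the Jacobi field $Y_t$ satisfies $\nabla_Yv_t=\nabla_tY_t=U_tY_t$.
Choose $c,C>0$ so that $c\le U_0\le C$ on $v_0^\perp$ for all $y\in K_{5r}$, and so that
the curvature lies in $[-C^2,-c^2]$. Comparison with the constant solutions in curvature
$-c^2$ and $-C^2$ \cite{EH} shows that $U_t$ exists for all $t\ge0$, with $c\le U_t\le C$
on $v_t^\perp$. This gives (a) and the first bound in (b).

Next, $\log J_t=\int_0^t\tr U_s\,ds$. By \eqref{eq:group}, its derivative along $v_0$ is
$\tr U_t-\tr U_0=O(1)$. For $Y\perp v_0$, put $B_s=\nabla_YU_s$. Differentiating
\eqref{eq:riccati} and the identity $U_sv_s=0$ along $Y$ gives
\[
 \nabla_sB_s+U_sB_s+B_sU_s=O(|Y_s|),\qquad B_sv_s=O(|Y_s|).
\]
In the Hilbert--Schmidt norm, $\tr(U_sB_s^2)\ge c(|B_s|^2-|B_sv_s|^2)$. Therefore
$\partial_s|B_s|\le-2c|B_s|+C|Y_s|$ almost everywhere. Integrating and using (a),
\[
 2c\int_0^t|B_s|\,ds\le|B_0|+C\int_0^t|Y_s|\,ds\le C'|Y_t| .
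\]
Since $d(\log J_t)Y=\int_0^t\tr B_s\,ds$, this completes the proof.
\end{proof}

The next lemma will be applied to $\kappa_t$ and to its perturbation.

\begin{lem}\label{lem:sheets}
Let $\kappa:\cO\to X$ be smooth, with $\frac12|Y|\le|d\kappa\,Y|\le L|Y|$ on $K_{5r}$ for
some $L\ge1$. Let $x\in X$. For each $y\in K_{2r}\cap\kappa^{-1}(x)$ there is a smooth map
$\iota_y:B(x,r)\to K_{4r}$ with
\[
 \kappa\circ\iota_y=\mathrm{id},\qquad \dist(\iota_y(x'),y)\le2\dist(x',x).
\]
The \emph{sheets} $\iota_y(B(x,r))$ are disjoint and cover $K\cap\kappa^{-1}(B(x,r))$. The
points $y$ are $r/L$-separated, so there are $O(L^d)$ of them.
\end{lem}

\begin{proof}
Define $\iota_y$ by lifting the radial geodesics of $B(x,r)$, starting from $y$. The lifts
have speed at most $2$, so they stay in $K_{4r}$ and exist over the whole radius. Two
continuous right inverses of a local diffeomorphism on a connected set agree everywhere or
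nowhere, so the sheets are disjoint. If $y'\in K$ and $\kappa(y')\in B(x,r)$, lift the
radius from $\kappa(y')$ back to $x$, starting at $y'$. The lift ends at some
$y\in K_{2r}$, whose sheet contains $y'$. Finally, $\kappa$ maps $B(y,r/L)$ into $B(x,r)$,
so by uniqueness of lifts this ball lies in the sheet of $y$. It therefore contains no
other preimage of $x$.
\end{proof}

\subsection{Equidistribution}
Let $\mu_L$ be the Liouville probability measure on $S^*X$. We use two classical theorems
on geodesic flows in negative curvature \cite{An,AS}; for the second, see also Brin's
appendix to \cite{Ba}.
\begin{itemize}
\item \emph{Mixing.} If $f\in L^\infty$ and $w\in L^1$, then
$\int(f\circ\Phi^t)\,w\,d\mu_L\to\int f\,d\mu_L\int w\,d\mu_L$ as $t\to\infty$.
\item \emph{Absolute continuity.} Let $\Sigma\subset S^*X$ be a small smooth
$d$-dimensional disc transverse to $E^-$. Let $\mathrm{pr}$ be the projection onto
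$\Sigma$ along the local strong stable leaves through $\Sigma$, defined on their union.
Then $\mathrm{pr}_*\mu_L$ is equivalent to the Lebesgue measure of $\Sigma$.
\end{itemize}
Write $\cY_{x,t}=K\cap\kappa_t^{-1}(x)$.

\begin{prop}\label{prop:equi}
For all $x\in X$ and $t\ge0$,
\begin{equation}\label{eq:mass}
 \sum_{y\in\cY_{x,t}}J_t(y)^{-1}\le C .
\end{equation}
Moreover, for $f\in C(S^*X)$, uniformly in $x\in X$ as $t\to\infty$,
\[
 f_t(x):=\sum_{y\in\cY_{x,t}}|a(y)|^2J_t(y)^{-1}f(\Phi^t\rho_y)
 \longrightarrow\lambda_a\int_{S_x^*X}f\,d\sigma .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:expand}(b), the functions $\log J_t\circ\iota_y$ have uniformly bounded
gradients. So the sheet of $y$ has volume
$\int_{B(x,r)}J_t^{-1}\circ\iota_y\ge cJ_t(y)^{-1}$. The sheets are disjoint, which gives
\eqref{eq:mass}.

By \eqref{eq:mass}, we may assume that $f$ is smooth. On each sheet, $|a|^2\circ\iota_y$
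and $x'\mapsto f(\Phi^t\rho_{\iota_y(x')})$ also have bounded gradients, by
Lemma \ref{lem:expand}. Hence $|f_t|+|\nabla f_t|\le C$, again by \eqref{eq:mass}. By the
Arzel\`a--Ascoli theorem, it is enough to identify the weak limit of $f_t$. A test function
on $X$ can be absorbed into $f$, so it remains to prove that
\[
 \int_Xf_t\,dx=\int f\circ\Phi^t\,d\nu\longrightarrow\|a\|_{L^2}^2\int f\,d\mu_L ,
\]
where $\nu$ is the image of $|a|^2dy$ on $\Lambda$.

By Lemma \ref{lem:expand}(a), the flow contracts no nonzero vector tangent to $\Lambda$
over $K_{5r}$, so $\Lambda$ is transverse to $E^-$ there. Using a partition of unity, we
may suppose that $\nu$ is carried by a small disc $\Sigma\subset\Lambda$. Absolute
continuity gives $\nu=\mathrm{pr}_*(w\mu_L)$ for some $w\in L^1$. Stable leaves are
uniformly contracted, so
\[
 \int f\circ\Phi^t\,d\nu=\int(f\circ\Phi^t\circ\mathrm{pr})\,w\,d\mu_L
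 =\int(f\circ\Phi^t)\,w\,d\mu_L+o(1).
\]
Mixing finishes the proof.
\end{proof}

\subsection{The perturbed flow}
Let $\cS$ be the class of families of smooth functions $b$, depending on $h$, $t$ and
$\omega$, such that
\[
 \partial^\alpha b=\wO(h^{-\beta|\alpha|})\qquad\text{for every }\alpha .
\]
Call a family of maps \emph{tame} if the entries of its differential belong to $\cS$.
Dilate all coordinates by $h^{-\beta}$, in the target of a map as well as in its source.
Then $b\in\cS$ means that all derivatives of $b$ are $\wO(1)$, and tameness means that all
derivatives of positive order are $\wO(1)$. So the chain rule gives the following facts.
The class $\cS$ is stable under products, under composition with tame maps, and under
$b\mapsto b^{\pm1/2}$ when $b\ge c$. Compositions of tame maps are tame. If the
differential of a tame map has a bounded inverse, its local inverses are tame.

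Let $\Phi_\omega^t$ be the Hamiltonian flow of $p_\omega=\frac12|\xi|^2+\delta q_\omega$.

\begin{lem}\label{lem:flow}
On $\{|\xi|\le2\}$, the map $\Phi_\omega^t$ is tame, and
\[
 \dist(\Phi_\omega^t\rho,\Phi^t\rho)=\wO(h^{\beta+\varepsilon_0}),\qquad
 d\Phi_\omega^t-d\Phi^t=\wO(h^{\varepsilon_0}).
\]
\end{lem}

\begin{proof}
By conservation of energy, the orbits stay in $\{|\xi|\le3\}$. Embed a neighbourhood of
this set in a Euclidean space and extend the vector fields to a tubular neighbourhood, so
that differences make sense. By Hypothesis \ref{hyp:q} and \eqref{eq:delta}, the
derivatives of order $k\ge0$ of the Hamiltonian field of $\delta q_\omega$ are
$O(h^{\varepsilon_0-\beta(k-1)})$. The cases $k=0,1$ give the two comparisons, by
Gr\"onwall's lemma applied to the flow and to its linearization. After dilation by
$h^{-\beta}$, the Hamiltonian field of $p_\omega$ has bounded derivatives of every positive
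order. Gr\"onwall's lemma, applied to the successive variational equations, then bounds
the $k$-th derivatives of the dilated flow by $C_k\e^{C_kt}$.
\end{proof}

Put $\kappa_t^\omega(y)=\pi\Phi^t_\omega\rho_y$ and $J_t^\omega=|\det d\kappa_t^\omega|$.
For $t\le t_h$, Lemmas \ref{lem:expand} and \ref{lem:flow} show that
Lemma \ref{lem:sheets} applies to $\kappa_t^\omega$, with $L=\wO(1)$. Its inverse branches
are tame. On $K_{5r}$ we have $(J_t^\omega)^{\pm1/2}\in\cS$ and
$J_t^\omega=J_t+\wO(h^{\varepsilon_0})$.

\section{WKB Ansatz and local expansions on \texorpdfstring{$X$}{X}}\label{sec:WKB}

\subsection{The Ansatz}
Let $0\le t\le t_h$. Writing $\Phi^s_\omega\rho_y=(x(s),\xi(s))$, define the action
\begin{equation}\label{eq:action}
 S_t^\omega(y)=\phi(y)+\int_0^t\big(\xi\cdot\dot x-p_\omega(x,\xi)\big)\,ds .
\end{equation}
For a smooth function $A$ supported in $K$, set
\[
 W_tA(x)=\sum_{y\in K,\ \kappa_t^\omega(y)=x}
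 A(y)\,J_t^\omega(y)^{-1/2}\,\e^{iS_t^\omega(y)/h}.
\]
Near any $(t,x)$, this is a sum of $\wO(1)$ smooth terms $b\,\e^{i\varphi/h}$, one for each
inverse branch $\iota$ of $\kappa^\omega_t$, with
\[
 b=\big(A\,(J_t^\omega)^{-1/2}\big)\circ\iota,\qquad \varphi=S_t^\omega\circ\iota .
\]
The method of characteristics gives
\begin{equation}\label{eq:HJ}
 (x,d_x\varphi)=\Phi_\omega^t\rho_{\iota(x)},\qquad
 \partial_t\varphi+p_\omega(x,d_x\varphi)=0 .
\end{equation}
In particular, $d\varphi$ is bounded and the second derivatives of $\varphi$ in $x$ belong
to $\cS$. If $A\in\cS$, then $b\in\cS$.

\begin{lem}\label{lem:Q}
Fix $N$. There are differential operators $L_\varphi$, determined by the germ of
$d\varphi$ and mapping $\cS$ to $h^{1-2\beta}\cS$, such that for $A\in\cS$ supported in
$K$, uniformly on $X$,
\[
 Q_\omega W_tA=\sum_\iota\big(q_\omega(x,d\varphi)\,b+L_\varphi b\big)\e^{i\varphi/h}
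 +\wO(h^N).
\]
\end{lem}

\begin{proof}
In the potential case, take $L_\varphi=0$. Otherwise, work in one chart with
$q=\vartheta_\nu q_\omega$. We may suppose that $x\in\supp\vartheta_\nu$, so that
$\vartheta'_\nu=1$ near $x$. Integration by parts in $\xi$ bounds the kernel of $\Op_h(q)$
by $C_nh^{-d}(h^{1-\beta}/|x-x'|)^n$ for every $n$. Let $\chi\in C_c^\infty(\R^d)$ equal
$1$ near $0$. Since $\beta<\frac12$, inserting $\chi((x'-x)/\sqrt h)$ in the integral costs
$\wO(h^N)$, and we can then treat each branch separately.

Substitute $x'=x+\sqrt h\,w$ and $\xi=d_x\varphi+\sqrt h\,\zeta$. The contribution of one
branch becomes
\begin{equation}\label{eq:Qint}
 \e^{i\varphi(x)/h}\,(2\pi)^{-d}\int q\big(x,d_x\varphi+\sqrt h\,\zeta\big)\,
 \widehat G(\zeta)\,d\zeta ,
\end{equation}
where
\[
 G(w)=\chi(w)\,b(x+\sqrt h\,w)\,\e^{i\Psi(w)},\qquad
 \Psi(w)=h^{-1}\big(\varphi(x+\sqrt h\,w)-\varphi(x)-\sqrt h\,d_x\varphi\cdot w\big).
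\]
The function $\Psi$ and its gradient vanish at $0$. Its derivatives of order $k\ge2$ are
$h^{k/2-1}\partial^k\varphi\in\cS$. Thus all derivatives of $G$ are $\wO(1)$, and
$\widehat G=\wO(\langle\zeta\rangle^{-n})$ for every $n$. By Taylor's formula in $\zeta$,
\eqref{eq:Qint} equals
\[
 \e^{i\varphi(x)/h}\sum_{|\alpha|<n}\frac{h^{|\alpha|/2}}{\alpha!}\,
 (\partial_\xi^\alpha q)(x,d_x\varphi)\,\big((-i\partial_w)^\alpha G\big)(0)
 +\wO\big(h^{n(1/2-\beta)}\big).
\]
Take $n(\frac12-\beta)\ge N$. As a function of $x$, $\partial_w^\alpha G(0)$ is a
differential operator applied to $b$, and it lies in $\cS$. So the term of index $\alpha$
in the sum lies in $h^{|\alpha|(1/2-\beta)}\cS$, which is enough when $|\alpha|\ge2$. When
$|\alpha|=1$, we gain a second factor $h^{1/2-\beta}$ from
$\partial_wG(0)=\sqrt h\,\partial b(x)$. The terms with $\alpha=0$ add up over the charts
to $q_\omega(x,d\varphi)b$.
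\end{proof}

\begin{prop}\label{prop:WKB}
There is $A_t\in a+h^{\varepsilon_0}\cS$, supported in $K$, such that for every $\alpha$
and $0\le t\le t_h$, uniformly on $X$,
\[
 (h\partial)^\alpha\big(\e^{-itP/h}f_h-W_tA_t\big)=\wO(h).
\]
\end{prop}

\begin{proof}
1. Let $A_t\in\cS$ be supported in $K$ and smooth in $t$. On each branch, the point
$\kappa_t^\omega(y)$ moves with velocity $\nabla\varphi+\delta Z$, where
$Z=(\partial_\xi q_\omega)(x,d\varphi)\in h^{-\beta}\cS$. Liouville's formula for
$\partial_tJ_t^\omega$ gives
\[
 \partial_tb+(\nabla\varphi+\delta Z)\cdot\nabla b+\tfrac12(\Delta_g\varphi+\delta\dv Z)\,b
 =\big(\partial_tA_t\,(J_t^\omega)^{-1/2}\big)\circ\iota .
\]
On the other hand, by \eqref{eq:HJ},
\begin{multline*}
 \e^{-i\varphi/h}\big(ih\partial_t+\tfrac{h^2}2\Delta_g-\delta q_\omega(x,d\varphi)\big)
 \big(b\,\e^{i\varphi/h}\big)\\
 =ih\big(\partial_tb+\nabla\varphi\cdot\nabla b+\tfrac12(\Delta_g\varphi)b\big)
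 +\tfrac{h^2}2\Delta_gb .
\end{multline*}
Combining these identities with Lemma \ref{lem:Q} for $N=d+3$, we obtain
\begin{equation}\label{eq:conj}
 (ih\partial_t-P)W_tA_t=ih\,W_t(\partial_tA_t+R_tA_t)+\wO(h^{d+3}).
\end{equation}
Here $R_t$ is the differential operator near $K$ which, written in terms of $b$, is
\[
 b\longmapsto-\delta Z\cdot\nabla b-\tfrac\delta2(\dv Z)\,b-\tfrac{ih}2\Delta_gb
 +\tfrac{i\delta}hL_\varphi b .
\]
By \eqref{eq:delta}, $h^{1-2\beta}\le\delta h^{-2\beta}\le h^{\varepsilon_0}$. So $R_t$ maps
$\cS$ to $h^{\varepsilon_0}\cS$, and it does not enlarge supports. Define
\[
 A^0_t=a,\qquad A_t^{n+1}=-\int_0^tR_sA_s^n\,ds,\qquad A_t=\sum_{n=0}^{n_0}A_t^n ,
\]
where $n_0\varepsilon_0\ge d+3$. Then $A_t^n\in h^{n\varepsilon_0}\cS$ and
$\partial_tA_t+R_tA_t=R_tA_t^{n_0}$. Hence the right-hand side of \eqref{eq:conj} is
$\wO(h^{d+3})$. Also $W_0A_0=f_h$.

2. Let $H_h^k$ be the Sobolev space with norm $\|(1-h^2\Delta_g)^{k/2}u\|_{L^2}$. The
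symbol $q_\omega$ is real and loses $h^{-\beta}$ per derivative. For such symbols, the
standard calculus \cite[Chapter 4]{Zw}, applied in each chart, gives
\[
 \|Q_\omega\|_{H_h^k\to H_h^k}=O(1),\qquad
 \|Q_\omega-Q_\omega^*\|_{L^2\to L^2}=O(h^{1-2\beta}).
\]
The second bound gives $\|\e^{-itP/h}\|_{L^2\to L^2}\le\exp(Ch^{\varepsilon_0}t)$. The
first shows that, for small $h$, $\|(1+P)^ku\|_{L^2}$ is uniformly equivalent to the
$H_h^{2k}$ norm. The propagator commutes with $P$, so its norm on $H_h^{2k}$ is $\wO(1)$ as
well.

Let $u=\e^{-itP/h}f_h-W_tA_t$. Duhamel's formula gives $\|u\|_{L^2}=\wO(h^{d+2})$. Each of
the two terms of $u$ is $\wO(1)$ in $H_h^{2k}$. Therefore
\[
 \|u\|_{H_h^k}\le\|u\|_{L^2}^{1/2}\|u\|_{H_h^{2k}}^{1/2}=\wO(h^{d/2+1}).
\]
We conclude with the Sobolev inequality
$\|(h\partial)^\alpha u\|_\infty\le Ch^{-d/2}\|u\|_{H_h^k}$, valid for $k>|\alpha|+d/2$.
\end{proof}

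\subsection{The expansion at the scale of the wavelength}\label{sec:local}
Take $t=t_h$ and $x\in\cU$. Enumerate $\cY_{x,t}$ as $(y_k)$; by Lemma \ref{lem:sheets} it
has $\wO(1)$ elements. Define the deterministic objects
\[
 \rho_k(s)=\Phi^s\rho_{y_k},\qquad \gamma_k=\pi\rho_k([0,t]),\qquad
 b_k=a(y_k)J_t(y_k)^{-1/2},
\]
and let $\xi_k\in\mathbb S^{d-1}$ be the vector $\rho_k(t)$ written in the frame $V(x)$.

\begin{prop}\label{prop:local}
There are smooth real functions $\Theta_k(\omega)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item In every seminorm of $C^\infty(\R^d)$ we have
$\psi_x=\psi_x^0+\wO(h^{\varepsilon_0})$, where
\[
 \psi_x^0(z)=\sum_kb_k\,\e^{i\Theta_k/h}\,\e^{i\xi_k\cdot z}.
\]
\item There are curves $\rho_k^\omega$ with
$\dist(\rho_k^\omega(s),\rho_k(s))=\wO(h^{\beta+\varepsilon_0})$ on $[0,t]$, such that
\[
 \partial_{\omega_j}\Theta_k=-\delta\int_0^tq_j(\rho_k^\omega(s))\,ds .
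\]
\item For some constant $C_1$, the function $\Theta_k$ depends only on those $\omega_j$
with $\dist(x_j,\gamma_k)\le C_1h^\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:flow}, $\kappa_t^\omega(y_k)$ is within $\wO(h^{\beta+\varepsilon_0})$ of
$x$. The inverse branch of $\kappa_t^\omega$ through $y_k$ therefore yields a point
$y_k^\omega$ with
\[
 \kappa_t^\omega(y_k^\omega)=x,\qquad \dist(y_k^\omega,y_k)=\wO(h^{\beta+\varepsilon_0}).
\]
For both $\kappa_t$ and $\kappa_t^\omega$, the preimages of $x$ in $K_{2r}$ are
$h^{o(1)}$-separated. So the $y_k^\omega$ are distinct, and $y_k^\omega$ is the only
preimage of $x$ under $\kappa^\omega_t$ in $B(y_k,h^\beta)$. It is smooth in $\omega$ by the
implicit function theorem. Exchanging the roles of the two maps, we see that any other
$y'\in K$ with $\kappa_t^\omega(y')=x$ is within $\wO(h^{\beta+\varepsilon_0})$ of a point of
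$\kappa_t^{-1}(x)\setminus K$. Since $a$ vanishes there, $A_t(y')=\wO(h^{\varepsilon_0})$.

Put $\Theta_k=S_t^\omega(y_k^\omega)$ and $\rho_k^\omega(s)=\Phi_\omega^s\rho_{y_k^\omega}$.
The distance bound in (b) follows from Lemma \ref{lem:flow}. In normal coordinates at $x$,
Taylor's formula gives, on each branch and in every seminorm in $z$,
\[
 b(hz)\,\e^{i\varphi(hz)/h}=b(0)\,\e^{i\varphi(0)/h}\,\e^{id_0\varphi\cdot z}
 +\wO(h^{1-\beta}).
\]
On the branch through $y_k^\omega$ we have $b(0)=b_k+\wO(h^{\varepsilon_0})$,
$\varphi(0)=\Theta_k$ and $d_0\varphi=\xi_k+\wO(h^{\varepsilon_0})$. On the other branches,
$b(0)=\wO(h^{\varepsilon_0})$. As $h^{1-\beta}\le h^{\varepsilon_0}$, (a) follows from
Proposition \ref{prop:WKB}.

Now differentiate \eqref{eq:action} along $\rho_k^\omega$ with respect to $\omega_j$. By
Hamilton's equations, the variation of the path contributes only boundary terms. The term
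at $s=t$ vanishes because $x(t)=x$ is fixed. The term at $s=0$ cancels the variation of
$\phi(y_k^\omega)$, because $\xi(0)=d\phi$. What remains is
$-\int_0^t\partial_{\omega_j}p_\omega\,ds$, which proves (b). If
$\dist(x_j,\gamma_k)>C_1h^\beta$ with $C_1$ large, this derivative vanishes on the whole
cube. This proves (c).
\end{proof}

\section{Conditional independence of the phases}\label{sec:indep}

We work at the intermediate scale
\[
 \ell=h^{\min(\beta,\varepsilon_0)/4}.
\]

\subsection{The exceptional points}

\begin{prop}\label{prop:return}
There are sets $X_h^0\subset X$, independent of $\cU$, $V$ and $(t_h)$, with
$\Vol(X_h^0)\to0$ and the following property. If $h$ is small, $t=t_h$, $x\notin X_h^0$ and
$y\in\cY_{x,t}$, then
\[
 \dist(\kappa_s(y),x)>3\ell\qquad\text{for }0\le s\le t-r .
\]
\end{prop}

\begin{proof}
1. For any $t\ge r$ and $\epsilon>0$, let $\mathcal R_t(\epsilon)$ be the set of $y\in K_r$
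such that
\begin{equation}\label{eq:return}
 \dist(\kappa_s(y),\kappa_t(y))\le\epsilon
\end{equation}
for some $s\in[0,t-r]$. We claim that $\Vol\mathcal R_t(\epsilon)=\wO(\sqrt\epsilon)$. The
reason is that, as $y$ varies, the endpoint $\kappa_t(y)$ moves faster than the earlier
part of the geodesic can move sideways. We may assume that $\epsilon\le\e^{-C't}$ with $C'$
large, since the claim is trivial otherwise.

Cover $K_r$ by $O(\epsilon^{-d/2})$ balls $B$ of radius $\sqrt\epsilon$, and $[0,t-r]$ by
$O(t)$ intervals $T$ of length at most $r$. Fix a solution $(y,s)\in B\times T$ of
\eqref{eq:return}, if there is one. Let $(y',s')$ be another, and write $y'=\exp_yY$ with
$|Y|\le2\sqrt\epsilon$. By the triangle inequality through $\kappa_t(y)$, $\kappa_t(y')$
and $\kappa_{s'}(y')$,
\[
 |s'-s|=\dist(\kappa_s(y),\kappa_{s'}(y))=\wO(\sqrt\epsilon).
\]
The second derivatives of $(y,s)\mapsto\kappa_s(y)$ are $\wO(1)$. So, in normal
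coordinates centred at $\kappa_s(y)$,
\[
 \kappa_t(y')-\kappa_t(y)=Y_t+\wO(\epsilon),\qquad
 \kappa_{s'}(y')-\kappa_s(y)=Y_s+(s'-s)v_s+\wO(\epsilon).
\]
The two left-hand sides differ by $O(\epsilon)$. Let $\Pi$ be the Euclidean orthogonal
projection onto $v_s^\perp$. The linear map $\mathcal L:Y\mapsto\Pi(Y_t-Y_s)$ then
satisfies $\mathcal LY=\wO(\epsilon)$.

To bound $\|\mathcal L\|$ from below, choose $Y^*$ such that $Y_t^*$ is a unit vector whose
coordinates lie in $v_s^\perp$. Lemma \ref{lem:expand}(a) gives $|Y^*|\le1$ and
$|\Pi Y_s^*|\le\e^{-c(t-s)}\le\e^{-cr}$. Hence
$\|\mathcal L\|\ge1-O(\epsilon)-\e^{-cr}\ge c'>0$. So $Y$ lies in a fixed slab of width
$\wO(\epsilon)$, and the points $y'$ fill a volume $\wO(\epsilon^{(d+1)/2})$. Summing over
$B$ and $T$ proves the claim.

2. Let $X_h^0$ be the union of the sets $\kappa_{t'}(\mathcal R_{t'}(3\ell))$ over the
positive multiples $t'$ of $r$ with $t'\le c_1|\log h|$. By the claim and
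Lemma \ref{lem:expand}(a), its volume is $O(h^{-Cc_1}\sqrt\ell)$. We fix $c_1>0$ so small
that this tends to $0$.

Suppose that the asserted inequality fails for some $y\in\cY_{x,t}$, with $t=t_h$. Let $t'$
be the multiple of $r$ in $[t,t+r)$. By \eqref{eq:group}, the point $y'=\kappa_{t-t'}(y)$
lies in $\mathcal R_{t'}(3\ell)$, and $\kappa_{t'}(y')=x$. For small $h$ we have
$t'\le c_1|\log h|$, so $x\in X_h^0$.
\end{proof}

\subsection{Freezing the shared variables}
We return to the notation of Section \ref{sec:local}, and set $\zeta_k=\e^{i\Theta_k/h}$.

\begin{prop}\label{prop:indep}
For each $x\in\cU\setminus X_h^0$ there is a $\sigma$-algebra $\cF$ conditionally on which
the $\zeta_k$ are independent, with
\[
 \big|\E[\zeta_k\,|\,\cF]\big|+\big|\E[\zeta_k^2\,|\,\cF]\big|\le Ch^{\varepsilon_0/4}.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: Sites seen by a single geodesic.}
By Proposition \ref{prop:return}, $\gamma_k$ visits $B(x,3\ell)$ only at times
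$s\ge t-3\ell$, along the radius of direction $-\xi_k$. The points
$y_k=\pi\Phi^{-t}\rho_k(t)$ are $h^{o(1)}$-separated, and $\Phi^{-t}$ has Lipschitz constant
$\wO(1)$. Hence $|\xi_k-\xi_l|\ge h^{o(1)}$ for $k\ne l$. The arc
$\Sigma_k=\rho_k([t-2\ell,t-\ell])$ therefore satisfies
\[
 \dist(\pi\Sigma_k,\gamma_l)\ge h^{o(1)}\ell\gg h^\beta\qquad\text{for }l\ne k .
\]
Let $I_k$ be the set of sites $j$ such that $\supp q_j$ meets $\Sigma_k$ (or $\pi\Sigma_k$,
in the potential case). The sets $I_k$ are disjoint. By Proposition \ref{prop:local}(c),
$\Theta_l$ does not depend on $\omega_j$ when $j\in I_k$ and $k\neq l$. Let $\cF$ be
generated by the $\omega_j$ with $j\notin\bigcup_kI_k$. Given these variables, $\zeta_k$ is
a function of $(\omega_j)_{j\in I_k}$ alone. This proves conditional independence.

By Hypothesis \ref{hyp:q}(iii) and (iv), each support contains a ball of radius
$ch^\beta$. For $j\in I_k$, these balls have bounded overlap and lie within $O(h^\beta)$ of
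a curve of bounded length. Comparing volumes in $M$ gives $|I_k|\le Ch^{-\beta}$.

\textbf{Step 2: A direction in which the phase moves.}
Put $D=\sum_{j\in I_k}\partial_{\omega_j}$ and $q=\sum_{j\in I_k}q_j$. Then $q=O(1)$ and
$dq=O(h^{-\beta})$. So Proposition \ref{prop:local}(b) gives
\begin{equation}\label{eq:DTheta}
 D\Theta_k=-\delta\big(\theta+\wO(h^{\varepsilon_0})\big),\qquad
 \theta=\int_0^tq(\rho_k(s))\,ds ,
\end{equation}
where $\theta$ is deterministic. On $\Sigma_k$, the function $q$ equals the sum of all the
$q_j$. By Hypothesis \ref{hyp:q}(v), the interval $[t-2\ell,t-\ell]$ thus contributes at
least $c_0\ell$ to $\theta$. By Step 1, the integrand vanishes outside an
$O(h^\beta)$-neighbourhood of this interval. Hence
$\theta\ge c_0\ell-O(h^\beta)\ge ch^{\varepsilon_0/4}$.

\textbf{Step 3: Integration by parts.}
Since $m\ge0$, Taylor's formula gives $(m')^2\le2\|m''\|_\infty\,m$. So the independent
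variables $(m'/m)(\omega_j)$ have finite variance, and their mean is $\int m'=0$. For
$n\in\{1,2\}$, integration by parts and the Cauchy--Schwarz inequality yield
\[
 \big|\E[D(\zeta_k^n)\,|\,\cF]\big|
 =\Big|\E\Big[\zeta_k^n\sum_{j\in I_k}\frac{m'}m(\omega_j)\,\Big|\,\cF\Big]\Big|
 \le C|I_k|^{1/2}\le Ch^{-\beta/2}.
\]
Now $D(\zeta_k^n)=\frac{in}h(D\Theta_k)\zeta_k^n$. By \eqref{eq:DTheta} and
\eqref{eq:delta},
\[
 \theta\,\big|\E[\zeta_k^n\,|\,\cF]\big|
 \le C\delta^{-1}h^{1-\beta/2}+\wO(h^{\varepsilon_0})\le Ch^{\varepsilon_0/2}.
\]
Dividing by $\theta$ completes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{A fixed point and random noise}

\begin{proof}[Proof of Theorem \ref{th:fixed}]
Take any sequence $h\to0$ and any points $x=x(h)\in\cU\setminus X_h^0$. By
Proposition \ref{prop:local}(a), it is enough to show that $\psi_x^0$ converges in law to
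$\BGF_{\lambda_a}$. Passing to subsequences, we may assume that $(x,V(x))$ converges in the
compact orthonormal frame bundle of $X$. Then Lemma \ref{lem:expand}(a) and
Proposition \ref{prop:equi} give
\begin{equation}\label{eq:weights}
 \max_k|b_k|\to0,\qquad
 \sum_k|b_k|^2f(\xi_k)\to\lambda_a\int f\,d\sigma\quad\text{for }f\in C(\mathbb S^{d-1}).
\end{equation}
Recall that $k$ takes at most $h^{-o(1)}$ values.

Fix finitely many $z_l\in\R^d$ and $c_l\in\C$. Put $G(\xi)=\sum_lc_l\e^{i\xi\cdot z_l}$ and
$w_k=b_kG(\xi_k)$, so that $\sum_lc_l\psi_x^0(z_l)=\sum_kw_k\zeta_k$. We have
$(\re w_k\zeta_k)^2=\frac12|w_k|^2+\frac12\re(w_k^2\zeta_k^2)$. So
Proposition \ref{prop:indep} and \eqref{eq:weights} give, uniformly in the frozen
variables,
\begin{align*}
 \E\Big[\exp\Big(i\re\sum_kw_k\zeta_k\Big)\,\Big|\,\cF\Big]
 &=\prod_k\Big(1-\tfrac14|w_k|^2+O\big(|w_k|^3+h^{\varepsilon_0/4}\big)\Big)\\
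 &\longrightarrow\exp\Big(-\frac{\lambda_a}4\int|G|^2\,d\sigma\Big).
\end{align*}
The limit equals $\E\exp(i\re\sum_lc_l\mathfrak f(z_l))$ for
$\mathfrak f=\BGF_{\lambda_a}$. Taking expectations, we see that the finite-dimensional
distributions converge.

For $k\ne l$, Proposition \ref{prop:indep} also gives
$\E[\zeta_k\overline{\zeta_l}]=O(h^{\varepsilon_0/2})$. Hence, for all $\alpha$ and $z$,
\[
 \E|\partial^\alpha\psi_x^0(z)|^2\le\sum_k|b_k|^2+\wO(h^{\varepsilon_0/2})\le C .
\]
By the Sobolev inequality, every seminorm of $\psi_x^0$ has bounded expectation. Markov's
inequality and the Arzel\`a--Ascoli theorem show that the laws of $\psi_x^0$ are tight in
$C^\infty(\R^d)$. Prokhorov's theorem now gives convergence in law.
\end{proof}

We have in fact proved the conclusion of Theorem \ref{th:fixed} for $\psi_x^0$ too. Since
$\Vol(X_h^0)\to0$, it follows that
\begin{equation}\label{eq:annealed}
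 \E_\omega\E_{\mathrm x}[F(\psi_x^0)]\longrightarrow\E_{\BGF_{\lambda_a}}[F]
 \qquad\text{for }F\in C_b(C^\infty(\R^d)).
\end{equation}

\subsection{A random point}
The following lemma is a weighted version of the read-$k$ tail bound \cite{GLSS}. We
derive it from Finner's inequality \cite{Fi}, whose short proof we include.

\begin{lem}\label{lem:finner}
Let $\mu$ be a probability measure on $\cU$, and let $H_x(\omega)\in[-1,1]$ be jointly
measurable. Suppose that $H_x$ depends only on $(\omega_j)_{j\in I(x)}$, where the sets
$I(x)\subset\Gamma$ are deterministic and $\mu\{x;\ j\in I(x)\}\le p$ for every $j$. Then
$H=\int H_x\,d\mu(x)$ satisfies
\[
 \prob_\omega\big[|H-\E H|\ge\varepsilon\big]\le2\exp\big(-\varepsilon^2/(2p)\big).
\]
\end{lem}

\begin{proof}
For $I\subset\Gamma$, put $w_I=p^{-1}\mu\{x;\ I(x)=I\}$, and keep only those $I$ with
$w_I>0$. Let $H_I$ be the average of $H_x-\E H_x$ over $\{x;\ I(x)=I\}$. Then
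\[
 \frac{H-\E H}p=\sum_Iw_IH_I,\qquad \sum_Iw_I=\frac1p,\qquad
 \sum_{I\ni j}w_I\le1\quad\text{for every }j .
\]
If each $g_I$ is a bounded positive function of $(\omega_j)_{j\in I}$, then
\[
 \E\prod_Ig_I^{w_I}\le\prod_I(\E g_I)^{w_I}.
\]
To see this, integrate first in one variable $\omega_j$. Only the factors with $I\ni j$
depend on it, and their exponents add up to at most $1$. So H\"older's inequality bounds the
integral by the same product, with each $g_I$ replaced by its average in $\omega_j$. Repeat
this for every $j$.

Take $g_I=\e^{\pm\varepsilon H_I}$. The variable $H_I$ is centred and ranges in an interval
of length $2$, so Hoeffding's lemma \cite{Ho} gives $\E g_I\le\e^{\varepsilon^2/2}$. Thus
$\E\,\e^{\pm\varepsilon(H-\E H)/p}\le\e^{\varepsilon^2/(2p)}$, and Markov's inequality gives
the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
We may assume that $F$ is real and $|F|\le1$. Let $t=t_h$.

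1. Let $I(x)$ be the set of sites $j$ such that $x_j$ is within $C_1h^\beta$ of one of the
geodesics $\gamma_k$ ending at $x$. By Proposition \ref{prop:local}(c), $\psi_x^0$ depends
only on $(\omega_j)_{j\in I(x)}$. Put $B_j=B(x_j,(C_1+1)h^\beta)$. If $j\in I(x)$, then
\[
 x\in\kappa_t\big(K\cap\kappa_s^{-1}(B_j)\big)
 \quad\text{for some }s\in h^\beta\mathbb Z\cap[0,t].
\]
By a change of variables and \eqref{eq:mass},
$\Vol(K\cap\kappa_s^{-1}(B_j))\le C\Vol(B_j)\le Ch^{d\beta}$. There are $\wO(h^{-\beta})$
values of $s$, and $J_t=\wO(1)$. Hence
\[
 \Vol\{x\in\cU;\ j\in I(x)\}=\wO\big(h^{(d-1)\beta}\big).
\]
Apply Lemma \ref{lem:finner} to $H_x=F(\psi_x^0)$, with $\mu$ the normalized volume of
$\cU$ and $p=h^{(d-1)\beta-o(1)}$. Together with \eqref{eq:annealed}, this proves the
theorem with $\psi_x^0$ in place of $\psi_x$.

2. If $F$ is Lipschitz for the metric $\mathrm d$, then $F(\psi_x)-F(\psi_x^0)\to0$
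uniformly in $x$ and $\omega$, by Proposition \ref{prop:local}(a). So the theorem holds for
such $F$. For general $F$, set
\[
 F_n^-(f)=\inf_{f'}\big(F(f')+n\,\mathrm d(f,f')\big),\qquad
 F_n^+(f)=\sup_{f'}\big(F(f')-n\,\mathrm d(f,f')\big).
\]
These functions are Lipschitz, satisfy $-1\le F_n^-\le F\le F_n^+\le1$, and converge
pointwise to $F$. Fix $n$ with $\E_{\BGF_{\lambda_a}}[F_n^+-F_n^-]\le\varepsilon/2$. A
deviation of $\varepsilon$ for $F$ forces a deviation of $\varepsilon/2$ for $F_n^+$ or for
$F_n^-$. The Lipschitz case, used with a slightly larger $\tau$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:as}]
On a separable metric space, weak convergence of probability measures can be tested on a
countable family of bounded continuous functions. Apply Theorem \ref{th:random} and the
Borel--Cantelli lemma to each member of this family and to each rational $\varepsilon>0$.
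\end{proof}

\end{document}
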